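\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\w}{\mathbf{w}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\oo}{\mathbf{o}}
\newcommand{\al}{\boldsymbol{\alpha}}
\newcommand{\be}{\boldsymbol{\beta}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\RR}{\mathcal{R}}

\begin{document}

\title{A short proof that GRID equals BRAID in lens spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tovstopyat-Nelip proved that the GRID and BRAID invariants of a transverse link in a universally tight lens space are equivalent. We give a short proof. We attach the link to a core circle to form a trivalent graph, which is presented both by the grid and by an explicit open book diagram. In each diagram the distinguished cycle is the only generator in the lowest level of the filtration induced by the core. The argument includes the 3-sphere, and the invariance of the GRID classes follows from it.
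\end{abstract}

\maketitle

\section{Introduction}

Ozsv\'ath, Szab\'o and Thurston \cite{OST} found two cycles $\x^\pm$ in the knot Floer complex of a grid diagram whose homology classes are invariants of Legendrian links in the tight 3-sphere. Grid diagrams in lens spaces were introduced in \cite{BGH}, and by \cite{BG} such a diagram $G$ determines a Legendrian link $L(G)$ in the universally tight lens space $(L(p,q),\xi_{UT})$. Tovstopyat-Nelip \cite{TN} extended the cycles $\x^\pm$ to this setting. Their classes are the GRID invariants $\lambda^\pm(L(G))$. Regarded as an invariant of the positive transverse push-off $K$ of $L(G)$, the class $\lambda^+$ is written $\theta(K)$.

A second invariant comes from open books. By braiding a transverse link $K\subset(Y,\xi)$ about a supporting open book, Baldwin, Vela-Vick and V\'ertesi \cite{BVV} defined the BRAID invariant $t(K)\in HFK^-(-Y,K)$. They showed that it agrees with $\theta(K)$ in $S^3$. The main theorem of \cite{TN} is the same equivalence in lens spaces, which we prove in the following form. Throughout, $\F=\Z/2$.

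\begin{theorem}\label{thm:main}
Let $K\subset(L(p,q),\xi_{UT})$ be a transverse link with $m$ components, and let $G$ be any grid diagram for a Legendrian approximation of $K$. There is a graded isomorphism of $\F[U_1,\dots,U_m]$-modules
\[
HFK^-(G)\longrightarrow HFK^-(-L(p,q),K)
\]
taking $\theta(K)=[\x^+]$ to $t(K)$. It is induced by Heegaard moves, and on the chain level it takes $\x^+$ exactly to a BRAID cycle for $K$.
\end{theorem}

The proofs in \cite{BVV} and \cite{TN} characterize both classes through the Alexander filtration of a braid axis disjoint from $K$, in the spirit of the definition of the contact class \cite{OScontact}. The bottom of that filtration has many generators, so Maslov gradings and nonvanishing results are needed to single out one class. The axis also brings extra curves and free basepoints, which are removed by explicit counts of holomorphic triangles. In a lens space the natural axis is only a rational binding. For this reason \cite{TN} also passes to an integral cable, following \cite{HP}, and then to a third filtration given by the Seifert cable.

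We keep the idea of filtering by the axis, but let $K$ run along the axis once for each column of the grid. Their union is a trivalent graph $\Gamma$, and the proof has two steps.
\begin{enumerate}
\item The grid itself presents $\Gamma$, once we add a basepoint just to the left of each $\w$ basepoint. The filtration is then a sum of heights, and $\x^+$ is its only minimum.
\item $\Gamma$ is already braided about the integral open book of $\zeta_1^N+\zeta_2^N$, where $N$ is $p$ times the index of $G$. In the resulting diagram the filtration counts downward steps, and the BRAID cycle is its only minimum.
\end{enumerate}
A filtered homotopy equivalence must match the two minima. No holomorphic curve is counted and no Maslov grading is computed. From Floer theory we use only invariance under Heegaard moves and the fact that $t(K)$ is well defined. In particular we use neither the case of $S^3$, which we reprove, nor any result of \cite{TN}. The invariance of the GRID classes therefore becomes a consequence, as does their relation to the LOSS invariant $\mathcal L$ of \cite{LOSS}.

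\begin{corollary}\label{cor:main}
Up to graded module isomorphism, $\lambda^\pm(L)$ depend only on the Legendrian isotopy class of $L$, and $\theta(K)$ only on the transverse isotopy class of $K$. Negative stabilization preserves $\lambda^+$, and positive stabilization preserves $\lambda^-$. If $L$ is a null-homologous knot, then $\lambda^+(L)$ and $\lambda^-(L)$ are equivalent to $\mathcal L(L)$ and $\mathcal L(-L)$, respectively.
\end{corollary}

The paper \cite{TN} also computes the gradings of $\lambda^\pm$ and the effect of the other stabilizations. We do not need these computations and do not repeat them.

Several ingredients below are borrowed. The graph $\Gamma$ is an arc presentation in the sense of Cromwell \cite{Cr}, together with its binding. The structure of the page of our open book goes back to Pham \cite{Ph}. Torus link open books were used in \cite{AO,Pl} to place links in square bridge position on a page. Floer complexes of graphs were developed in \cite{AE,Bao,HO}, and grids with a unique extremal generator are studied, in connection with fibered knots, in \cite{It}.

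\section{Contact preliminaries}

\subsection{Grid diagrams}
Fix coprime integers $0\le q<p$ and an index $n\geq1$, and put $N=pn$. Let $Y=L(p,q)$ be the quotient of $S^3\subset\mathbb C^2$ by $(\zeta_1,\zeta_2)\mapsto(\omega^q\zeta_1,\omega\zeta_2)$, where $\omega=e^{2\pi i/p}$. Write
\[
\zeta_1=\sqrt s\,e^{2\pi iu/N},\qquad \zeta_2=\sqrt{1-s}\,e^{2\pi iv/N}.
\]
Then $0\le s\le1$, and $(u,v)$ lies in $\R^2/\Lambda$, where $\Lambda$ is spanned by $(N,0)$ and $(qn,n)$. We denote the torus $\{s=\frac12\}$ by $T^2$. The contact structure $\xi_{UT}$ is the kernel of
\[
\eta=s\,du+(1-s)\,dv,
\]
whose Reeb field is $R=\partial_u+\partial_v$. The form $du\wedge dv\wedge ds$ orients $Y$. The \emph{axis} is the core circle $C=\{s=1\}$, parametrized by $u\in\R/n\Z$. The form $dv$ is smooth and closed on $Y\smallsetminus C$, and its integral over a positive meridian of $C$ is $N$.

A grid diagram $G$ of index $n$ lies on $T^2$. Its $\al$ curves are the horizontal circles $v\in\Z+\frac12$, and its $\be$ curves are the vertical circles $u\in\Z+\frac12$. All have length $N$. They bound discs in $\{s\le\frac12\}$ and $\{s\ge\frac12\}$, respectively. We name the squares of the grid by their centers $e\in\Z^2/\Lambda$. Each of the $n$ rows and $n$ columns contains one square marked by a point of $\w$ and a different square marked by a point of $\z$; in particular $N\ge2$. The substitution $(u,v)=(n(px+qy)+\frac12,\,ny+\frac12)$ recovers the conventions of \cite{TN}.

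To obtain $L(G)$, go upward from $\w$ to $\z$ in each column and leftward from $\z$ to $\w$ in each row. Smooth this projection to a curve of negative slope without cusps, and lift it to a Legendrian link using $dv/du=-s/(1-s)$. Every Legendrian link arises in this way up to isotopy \cite[Section 4]{BG}.

\subsection{An open book}
The function
\[
f=\zeta_1^N+\zeta_2^N=s^{N/2}e^{2\pi iu}+(1-s)^{N/2}e^{2\pi iv}
\]
descends to $Y$. Let $B=f^{-1}(0)$, and let $\tau=\frac1{2\pi}\arg f\in\R/\Z$. The closure of a level set $\{\tau=r\}$ is denoted $S_r$.

For $e\in\Z^2$, introduce diagonal coordinates $(\sigma_e,\delta_e)$ by
\[
(u,v)=e+(\sigma_e+\tfrac12\delta_e,\ \sigma_e-\tfrac12\delta_e).
\]
On $T^2$, the function $f$ is a positive multiple of $\cos(\pi\delta_e)e^{2\pi i\sigma_e}$. So $B$ consists of the diagonal lines $u-v\in\Z+\frac12$ on $T^2$, and the rest of $S_0\cap T^2$ consists of the arcs
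\[
c_e=\{\sigma_e=0,\ |\delta_e|\le\tfrac12\}\subset T^2,
\]
one for each square.

\begin{lemma}\label{lem:book}
The pair $(B,\tau)$ is an open book supporting $\xi_{UT}$, and $R$ orients $B$ as the boundary of a page. The arcs $c_e$ cut $S_0$ into one disc in $\{s<\frac12\}$ for each row and one disc in $\{s>\frac12\}$ for each column. The arc $c_e$ separates the discs of the row and the column of $e$. Each column disc meets $C$ once.
\end{lemma}

\begin{proof}
The map $f$ is a submersion along $B$, the field $R$ is tangent to $B$, and $d\tau(R)=1$. Thus $(B,\tau)$ is an open book and $d\eta$ is positive on the interiors of its pages. The map $u\mapsto u+1$ preserves $f$ and $\eta$ and permutes the components of $B$ transitively. Since $\int_{\partial S_0}\eta=\int_{S_0}d\eta>0$, each component is oriented by $R$.

In $S^3$, each Reeb orbit with $s<\frac12$ crosses the lift of $S_0$ exactly $N$ times. So $\zeta_1/\zeta_2$ presents this part of the lifted page as an $N$-fold cover of the open unit disc. The sheets are centered at the points $v=k\in\Z$ of the core $\{s=0\}$, and the deck group permutes them freely. Since $f=\zeta_2^N(1+(\zeta_1/\zeta_2)^N)$, we have $|v-k|<\frac14$ on the $k$th sheet. That sheet therefore abuts exactly the arcs in row $k$. The columns are symmetric.
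\end{proof}

\subsection{A braided graph}
The \emph{radial segment} over a point $(u,v)$ is $\{(u,v,s):0\le s\le1\}$. Suppose that the $\w$-square and $\z$-square of a row are $(j,k)$ and $(l,k)$. The \emph{$z$-edge} of this row starts on $C$, descends the radial segment over $(l+\frac13,k-\frac13)$ to $s=0$, and returns to $C$ along the radial segment over $(j-\frac16,k-\frac13)$. Let $\Gamma$ be the union of $C$ and the $n$ $z$-edges. Its vertices divide $C$ into \emph{$w$-edges} $[j-\frac16,j+\frac13]$ and \emph{$o$-edges} $[j-\frac23,j-\frac16]$, which we orient by increasing $u$. Let $K\subset\Gamma$ be the union of the $w$-edges and $z$-edges.

The function $\tau$ is strictly increasing along every edge. Indeed $\tau=u$ on $C$, and along a radial segment $\arg f$ moves monotonically along the shorter arc between $2\pi u$ and $2\pi v$. Explicitly:
\[
\begin{array}{l|c|c}
&\text{range of }\tau&\text{crosses }T^2\text{ at}\\ \hline
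w\text{-edge}&-1/6\to1/3&\\
o\text{-edge}&1/3\to5/6&\\
z\text{-edge, descending}&1/3\to2/3&\tau=1/2\\
z\text{-edge, ascending}&2/3\to5/6&\tau=3/4
\end{array}
\]
In particular $K$ is a piecewise smooth $n$-braid about $B$. The next lemma lets us treat it as the transverse link of $G$; compare \cite{KN} for $S^3$.

\begin{lemma}\label{lem:transverse}
An arbitrarily small isotopy through braids about $B$ takes $K$ to a smooth transverse link, which is transversely isotopic to the positive push-off of $L(G)$.
\end{lemma}

\begin{proof}
The form $\eta$ vanishes along the $z$-edges and is positive along the $w$-edges. Move each point of $K$ by the Reeb flow for time $g$, where $g$ is a small piecewise linear function on $K$ with $g'>0$ on the $z$-edges. This adds $g'$ to the values of $\eta$, $d\tau$ and $dv$ on the tangent vector. After rounding corners, we obtain a link on which $\eta$ and $d\tau$ are both positive. This is the required transverse braid.

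Now push each $w$-edge off $C$ to the level $s=1-\epsilon$, letting $v$ increase along it from the $\w$-square to the $\z$-square of its column. The signs of $\eta$ on the edges do not change during this isotopy, so the perturbation above turns it into a transverse isotopy. It ends at a link in $Y\smallsetminus C$ with $dv>0$, that is, at a braid about $C$.

The link $L(G)$ also has $dv>0$, and hence so does its push-off. These two braids about $C$ are isotopic. In both, the strands go up the columns near $s=1$, and in each row one strand passes from its $\z$-square to its $\w$-square beneath all the others.

Finally, two transverse braids about $C$ which are braid isotopic are transversely isotopic. Indeed $\eta=dv+s(du-dv)$. So the maps $(u,v,s)\mapsto(u,v,cs)$, for $0<c\le1$, preserve the transversality of a braid, and for small $c$ they make an entire braid isotopy transverse.
\end{proof}

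\section{Knot Floer background}

Each vertex of $\Gamma$ meets one edge of each type. A \emph{diagram for $\Gamma$} is a Heegaard diagram $\HH=(\Sigma,\al,\be,\w,\z,\oo)$ for a splitting $Y=H_\alpha\cup H_\beta$, with $\Sigma=\partial H_\alpha$, such that after an isotopy of $\Gamma$:
\begin{itemize}
\item $\Sigma$ crosses each edge once, at a basepoint of the corresponding type, and the $w$-edges run from $H_\alpha$ to $H_\beta$;
\item the $\al$ and $\be$ curves bound discs which miss $\Gamma$ and cut $H_\alpha$ and $H_\beta$ into balls, each meeting $\Gamma$ in an unknotted tripod.
\end{itemize}
Forgetting $\oo$ gives a diagram for $K$, and forgetting $\z$ gives a diagram for $C$. We require admissibility with respect to $\w$, which holds for grid diagrams and BRAID diagrams \cite{BGH,BVV}.

Let $CFK^-(\HH)$ be the complex of $(\Sigma,\be,\al,\w,\z)$. It is free over $\RR=\F[U_z:z\in\z]$, and its differential counts holomorphic discs missing $\w$, with weight $\prod U_z^{n_z}$. Its homology is $HFK^-(-Y,K)$, on which variables belonging to the same component of $K$ act identically.

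A \emph{domain from $\x$ to $\y$} is a rational 2-chain $D$ on $\Sigma$ whose boundary runs from $\x$ to $\y$ along $\be$ and from $\y$ to $\x$ along $\al$. As $Y$ is a rational homology sphere, any two generators are joined by a domain. It is unique up to adding components of $\Sigma\smallsetminus\al$ and $\Sigma\smallsetminus\be$, each of which contains one point of $\w$ and one of $\oo$. Hence
\begin{equation}\label{eq:A}
A(\x)-A(\y)=n_\oo(D)-n_\w(D)
\end{equation}
defines a function $A$ on all generators, up to a single additive constant. Up to sign it is the rational Alexander grading of $C$. We let the variables $U_z$ preserve $A$. Holomorphic discs have $n_\oo\ge0$, so the sublevel sets of $A$ filter $CFK^-(\HH)$.

We use the standard invariance theorem in the following form.

\begin{proposition}\label{prop:inv}
Let $\HH$ and $\HH'$ be diagrams for $\Gamma$. Heegaard moves induce a graded $\RR$-linear homotopy equivalence $\Phi:CFK^-(\HH)\to CFK^-(\HH')$. For a suitable choice of the constants in $A$, the map $\Phi$, its homotopy inverse and the homotopies are filtered.
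\end{proposition}

\begin{proof}
Deleting neighborhoods of the basepoints gives two balanced diagrams for one sutured manifold, the exterior of $\Gamma$ with a meridian of each edge as a suture. By \cite[Proposition 2.15]{Ju}, they are related by isotopies, handleslides and (de)stabilizations which avoid all three sets of basepoints. The usual winding makes the intermediate diagrams admissible.

These are in particular Heegaard moves for $K$, so they induce a graded homotopy equivalence \cite{OSlinks}. The maps and homotopies count holomorphic polygons missing $\w$. They are also Heegaard moves for $C$, and the same polygons appear in the invariance proof for its Alexander filtration: each lowers $A$ by its multiplicity $n_\oo\ge0$. (For a general sutured manifold, with a variable for each suture, see \cite{AE}.)
\end{proof}

Call a generator \emph{lowest} if every other generator has a strictly larger value of $A$.

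\begin{lemma}\label{lem:lowest}
If $\HH$ and $\HH'$ have lowest generators $\x$ and $\x'$, then these are cycles and $\Phi(\x)=\x'$.
\end{lemma}

\begin{proof}
The bottom filtration level is $\RR\x$. Thus $\partial\x=r\x$ for some $r\in\RR$, and $\partial^2=0$ gives $r=0$. Let $\Psi$ be the homotopy inverse of $\Phi$. A filtered homotopy preserves $\RR\x$, on which $\partial$ vanishes, so $\Psi\Phi(\x)=\x$. In particular $\Phi(\x)\ne0$, which forces $A(\x')\le A(\x)$. By symmetry $\x'$ is a cycle and $A(\x')=A(\x)$. Hence $\Phi(\x)=r_1\x'$ and $\Psi(\x')=r_2\x$ with $r_1r_2=1$. The only unit of $\RR$ is $1$.
\end{proof}

\section{The GRID invariant}

The generator $\x^+$ of $CFK^-(G)$ consists of the upper left corners of the $\w$-squares, and $\x^-$ consists of their lower right corners. For each $\w$-square $(j,k)$, place its basepoint at $w_j=(j-\frac16,k-\frac13)$, and add the basepoint
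\[
o_j=(j-\tfrac7{12},k-\tfrac13)
\]
in the square to its left.

\begin{proposition}\label{prop:grid}
With these basepoints $G$ is a diagram for $\Gamma$, and $\x^+$ is its lowest generator.
\end{proposition}

\begin{proof}
For each $\w$-square consider the rectangle
\[
j-\tfrac7{12}\le u\le j-\tfrac16,\qquad v=k-\tfrac13,\qquad \tfrac13\le s\le1.
\]
These rectangles are disjoint. Each meets $\Gamma$ only in its top side, which lies on an $o$-edge, and its right side, which lies on a $z$-edge. Push the top side down across the rectangle, sliding the vertex down the right side. The $w$-edge now crosses $T^2$ at $w_j$, the $o$-edge at $o_j$, and the $z$-edge in its $\z$-square. The ball below each row contains one tripod, lying in a meridian disc. The ball above each column contains one tripod, made of an arc of $C$ and three radial legs. All are unknotted, so $G$ is a diagram for $\Gamma$.

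Let $\beta_j$ be the circle $u=j-\frac12$, oriented upward, and let $m_j$ be the point where it passes between $o_j$ and $w_j$. For a generator $\x$, let $h_j(\x)\in(0,N)$ be the distance upward along $\beta_j$ from $m_j$ to $\x$, and put $h=\sum_jh_j$.

Let $D$ be a domain from $\x$ to $\y$. The part of $\partial D$ on $\beta_j$ is the path from $\x$ to $\y$ avoiding $m_j$, plus a multiple of $\beta_j$. That multiple is the multiplicity of $D$ to the left of $m_j$ minus the multiplicity to its right, namely $n_{o_j}(D)-n_{w_j}(D)$. The form $dv$ is closed on $T^2$ and vanishes along $\al$, so
\[
0=\int_{\partial D}dv=h(\y)-h(\x)+N\big(n_\oo(D)-n_\w(D)\big).
\]
By \eqref{eq:A}, $A=h/N$ up to a constant. Each $h_j$ is smallest exactly at the upper left corner of the square containing $w_j$. So $\x^+$ is lowest.
\end{proof}

\section{The BRAID invariant}

\subsection{Definition}
We recall the construction of \cite[Section 3]{BVV}, with the page parameter shifted by $\frac12$. Let $K$ be a transverse $n$-braid about a supporting open book $(B,\tau)$. Let $H_\alpha$ and $H_\beta$ be the unions of the pages with $\tau\in[-\frac12,0]$ and $\tau\in[0,\frac12]$. Put $\Sigma=\partial H_\alpha$, $\w=K\cap S_0$ and $\z=K\cap S_{1/2}$.

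Choose disjoint arcs $a_e$ cutting $S_0$ into $n$ discs, each containing one point of $\w$. Let $b_e$ be a push-off of $a_e$ whose endpoints are moved forward along $B$, and which crosses $a_e$ at a single point $x_e$. Choose a vector field $V$ with $d\tau(V)=1$ which is tangent to $K$ and is a rotation about $B$ near $B$. Its return map is the monodromy of the braid. Flowing $a_e$ backward and $b_e$ forward for time $\frac12$ sweeps out discs in $H_\alpha$ and $H_\beta$, with boundaries $\alpha_e$ and $\beta_e$.

The generator $\x_{\mathrm{br}}=\{x_e\}$ of the complex of $(\Sigma,\be,\al,\w,\z)$ is the \emph{BRAID cycle}. Up to graded module isomorphism, its class $t(K)$ depends only on the transverse isotopy class of $K$ \cite[Theorem 3.1]{BVV}. In place of tangency to $K$ it is enough that the swept discs miss $K$, since $V$ can then be altered near $K$ without changing them.

\subsection{A diagram for the braided graph}
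We apply this to the open book of Lemma \ref{lem:book} and the braid $K\subset\Gamma$. The Reeb flow of $c_e$ sweeps out two \emph{diamonds} in $T^2$,
\[
D_e^-=\{-\tfrac12\le\sigma_e\le0,\ |\delta_e|\le\tfrac12\},\qquad
D_e^+=\{0\le\sigma_e\le\tfrac12,\ |\delta_e|\le\tfrac12\},
\]
centered at $e-(\frac14,\frac14)$ and $e+(\frac14,\frac14)$. As $e$ ranges over $\Z^2$ these tile the plane like a checkerboard, and
\begin{equation}\label{eq:adjacent}
D_e^-\cap D_{e'}^+\ne\emptyset\iff e-e'\in\{0,1\}^2.
\end{equation}
Our discs will be small perturbations of the diamonds.

Take a thin tube $\{|f|<r_0\}$ about $B$ which misses $\Gamma$. In it use coordinates $(\sigma,f)$, where $\sigma=\frac12(u+v)$, so that $R=\partial_\sigma+\partial_\tau$. Put
\[
V=R-\chi(|f|)\,\partial_\sigma,
\]
where $0\le\chi\le1$ equals $1$ near $0$ and is supported in $[0,r_0)$. Then $V$ is a rotation near $B$, preserves the tube, and satisfies $0\le d\sigma(V)\le1$ in the tube. Outside the tube $V=R$, which preserves $s$ and $u-v$.

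Call a square \emph{active} if it is not a $\w$-square. For active $e$, push $c_e$ slightly off itself in $S_0$ to two arcs $a_e$ and $b_e$, crossing once, such that:
\begin{enumerate}
\item[(a)] in the tube, $\sigma_e<0$ on $a_e$ and $\sigma_e>0$ on $b_e$;
\item[(b)] near the point $\delta_e=-\frac13$ of $c_e$, we have $s>\frac12$ on $a_e$ and $s<\frac12$ on $b_e$.
\end{enumerate}
Condition (a) says that the ends of $a_e$ move backward along $B$ and those of $b_e$ move forward. Thus the two arcs exchange sides of $c_e$ at their crossing. Placing the crossing outside the tube, on the appropriate side of the point $\delta_e=-\frac13$, achieves (b).

By Lemma \ref{lem:book}, the arcs $a_e$ cut $S_0$ into $n$ discs, each formed from a row disc and a column disc joined at a $\w$-square. Each contains one point of $\w=K\cap S_0=C\cap S_0$. If the tube and the push-offs are small, the discs swept out by $a_e$ and $b_e$ lie as close as we like to $D_e^-$ and $D_e^+$. We perturb slightly to make $\al$ and $\be$ transverse. Put $\oo=C\cap S_{1/2}$, and call the resulting diagram $\HH$.

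\begin{lemma}\label{lem:diagram}
The swept discs miss $\Gamma$. Moreover, $\HH$ is a diagram for $\Gamma$, and forgetting $\oo$ gives a BRAID diagram for $K$.
\end{lemma}

\begin{proof}
The discs lie near $T^2$, so we need only examine the two points where each $z$-edge crosses $T^2$. The ascending crossing has $(\sigma_e,\delta_e)=(-\frac14,\frac16)$ for a $\w$-square $e$. It is interior to a diamond that we do not use.

The descending crossing $(l+\frac13,k-\frac13)$ lies in two diamonds, $D^-_{(l+1,k)}$ and $D^+_{(l,k-1)}$, and has $\delta=-\frac13$ in both. Near this point $\Gamma\cap H_\beta$ lies in $\{s\ge\frac12\}$, and $\Gamma\cap H_\alpha$ lies in $\{s\le\frac12\}$. By (b), the $\be$ discs there lie in $\{s<\frac12\}$ and the $\al$ discs lie in $\{s>\frac12\}$. So the discs miss $\Gamma$, and we have a BRAID diagram for $K$.

The discs cut each handlebody into $n$ balls of the form $D^2\times I$, with $\tau$ as the second coordinate. By the table in Section 2.3, each ball contains one tripod. Its legs are monotone in $\tau$, so it is unknotted.
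\end{proof}

\begin{proposition}\label{prop:braid}
The BRAID cycle $\x_{\mathrm{br}}$ is the lowest generator of $\HH$.
\end{proposition}

\begin{proof}
Lift the discs to the cover $\R^2\times(0,1)$ of the region $0<s<1$. A point of $\al\cap\be$ lifts to a point of some $\alpha_e\cap\beta_{e'}$, and we call $e-e'$ its \emph{type}. By \eqref{eq:adjacent}, every type lies in $\{0,1\}^2$.

The only points of type $(0,0)$ are the $x_e$. Indeed, on $S_0$ the curves $\alpha_e$ and $\beta_e$ meet only at $x_e$. On $S_{1/2}$ we have $\sigma_e<0$ along $\alpha_e$ and $\sigma_e>0$ along $\beta_e$. In the tube this follows from (a) and $d\sigma(V)\ge0$, and outside the tube $\sigma_e$ is close to $-\frac12$ and $\frac12$, respectively.

For a generator $\x$, let $d(\x)\ge0$ be the sum of the second coordinates of the types of its points. We claim that $A=d/N$ up to a constant. Let $D$ be a domain from $\x$ to $\y$. The axis $C$ crosses $\Sigma$ positively at $\w$ and negatively at $\oo$, so Stokes' theorem gives
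\[
\int_{\partial D}dv=N\big(n_\w(D)-n_\oo(D)\big).
\]
On the other hand, $dv$ has the primitive $v_\alpha=v-v(e)$ on $\alpha_e$, and the primitive $v_\beta=v-v(e')$ on $\beta_{e'}$. At an intersection point, $v_\beta-v_\alpha$ is the second coordinate of the type. Since $\partial D$ runs from $\x$ to $\y$ along $\be$ and back along $\al$,
\[
\int_{\partial D}dv=\sum_{\y}(v_\beta-v_\alpha)-\sum_{\x}(v_\beta-v_\alpha)=d(\y)-d(\x).
\]
Comparing with \eqref{eq:A} proves the claim.

Clearly $d(\x_{\mathrm{br}})=0$. Suppose that $d(\x)=0$, so that all points of $\x$ have type $(0,0)$ or $(1,0)$. Suppose that its point on some $\alpha_e$ has type $(1,0)$. Then the square $e'=e-(1,0)$ is active, and $\beta_{e'}$ is occupied by that point. The point on $\alpha_{e'}$ cannot also lie on $\beta_{e'}$, so it too has type $(1,0)$. Continuing leftward, we find that every square of the row is active. This is impossible, since the row contains a $\w$-square. So all points have type $(0,0)$, and $\x=\x_{\mathrm{br}}$.
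\end{proof}

\subsection{The equivalence}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{prop:grid} and Lemma \ref{lem:diagram}, both $G$ and $\HH$ are diagrams for $\Gamma$. By Propositions \ref{prop:grid} and \ref{prop:braid}, their lowest generators are $\x^+$ and $\x_{\mathrm{br}}$. Lemma \ref{lem:lowest} shows that the graded homotopy equivalence of Proposition \ref{prop:inv} takes $\x^+$ to $\x_{\mathrm{br}}$. By Lemma \ref{lem:transverse}, the class $[\x_{\mathrm{br}}]$ is the BRAID invariant of the positive push-off of $L(G)$.
\end{proof}

Since the equivalence is $\RR$-linear, setting one variable on each component to zero gives the same theorem in $\widehat{HFK}$.

\begin{proof}[Proof of Corollary \ref{cor:main}]
The positive push-off of $L$ is unchanged by Legendrian isotopy and by negative stabilization. So the invariance statements for $\lambda^+$ and $\theta$ follow from Theorem \ref{thm:main} and the invariance of $t$. For a null-homologous knot, $t$ of the push-off agrees with $\mathcal L(L)$ by \cite[Section 5]{BVV}.

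For $\lambda^-$, use the contactomorphism $(u,v,s)\mapsto(v,u,1-s)$ onto $L(p,q')$, where $qq'\equiv1\pmod p$. It reflects $G$ in the diagonal to a grid $G'$, and carries $-L(G)$ to $L(G')$. The reflection identifies the rectangles counted by the two differentials, giving a bigraded isomorphism $CFK^-(G)\cong CFK^-(G')$ which takes $\x^-$ to $\x^+$. Thus $\lambda^-(L)$ is equivalent to $\lambda^+(-L)$. Since reversing the orientation exchanges the two kinds of stabilization, the remaining statements follow.
\end{proof}

\begin{thebibliography}{BGH}

\bibitem[AO]{AO} S. Akbulut and B. Ozbagci, \emph{Lefschetz fibrations on compact Stein surfaces}, Geom. Topol. 5 (2001), 319--334.

\bibitem[AE]{AE} A. Alishahi and E. Eftekhary, \emph{A refinement of sutured Floer homology}, J. Symplectic Geom. 13 (2015), 609--743.

\bibitem[BG]{BG} K. Baker and J. E. Grigsby, \emph{Grid diagrams and Legendrian lens space links}, J. Symplectic Geom. 7 (2009), 415--448.

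\bibitem[BGH]{BGH} K. Baker, J. E. Grigsby and M. Hedden, \emph{Grid diagrams for lens spaces and combinatorial knot Floer homology}, Int. Math. Res. Not. (2008), rnn024.

\bibitem[BVV]{BVV} J. Baldwin, D. S. Vela-Vick and V. V\'ertesi, \emph{On the equivalence of Legendrian and transverse invariants in knot Floer homology}, Geom. Topol. 17 (2013), 925--974.

\bibitem[Ba]{Bao} Y. Bao, \emph{Floer homology and embedded bipartite graphs}, arXiv:1401.6608.

\bibitem[Cr]{Cr} P. Cromwell, \emph{Embedding knots and links in an open book I: Basic properties}, Topology Appl. 64 (1995), 37--58.

\bibitem[HO]{HO} S. Harvey and D. O'Donnol, \emph{Heegaard Floer homology of spatial graphs}, Algebr. Geom. Topol. 17 (2017), 1445--1525.

\bibitem[HP]{HP} M. Hedden and O. Plamenevskaya, \emph{Dehn surgery, rational open books and knot Floer homology}, Algebr. Geom. Topol. 13 (2013), 1815--1856.

\bibitem[It]{It} P. L. Itzlinger, \emph{Grid diagrams of fibered knots}, arXiv:2602.02642.

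\bibitem[Ju]{Ju} A. Juh\'asz, \emph{Holomorphic discs and sutured manifolds}, Algebr. Geom. Topol. 6 (2006), 1429--1457.

\bibitem[KN]{KN} T. Khandhawit and L. Ng, \emph{A family of transversely nonsimple knots}, Algebr. Geom. Topol. 10 (2010), 293--314.

\bibitem[LOSS]{LOSS} P. Lisca, P. Ozsv\'ath, A. Stipsicz and Z. Szab\'o, \emph{Heegaard Floer invariants of Legendrian knots in contact three-manifolds}, J. Eur. Math. Soc. 11 (2009), 1307--1363.

\bibitem[OS1]{OScontact} P. Ozsv\'ath and Z. Szab\'o, \emph{Heegaard Floer homology and contact structures}, Duke Math. J. 129 (2005), 39--61.

\bibitem[OS2]{OSlinks} P. Ozsv\'ath and Z. Szab\'o, \emph{Holomorphic disks, link invariants and the multi-variable Alexander polynomial}, Algebr. Geom. Topol. 8 (2008), 615--692.

\bibitem[OST]{OST} P. Ozsv\'ath, Z. Szab\'o and D. Thurston, \emph{Legendrian knots, transverse knots and combinatorial Floer homology}, Geom. Topol. 12 (2008), 941--980.

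\bibitem[Ph]{Ph} F. Pham, \emph{Formules de Picard--Lefschetz g\'en\'eralis\'ees et ramification des int\'egrales}, Bull. Soc. Math. France 93 (1965), 333--367.

\bibitem[Pl]{Pl} O. Plamenevskaya, \emph{Contact structures with distinct Heegaard Floer invariants}, Math. Res. Lett. 11 (2004), 547--561.

\bibitem[TN]{TN} L. Tovstopyat-Nelip, \emph{GRID invariants in universally tight lens spaces}, arXiv:1809.07272.

\end{thebibliography}

\end{document}
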